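\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Characterising almost quantum correlations with lack of third-order interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lack of irreducible third-order interference is known to imply Consistent Exclusivity, and hence, for two independent copies of an experiment, a bound of $2.883$ on the CHSH expression. Here it is shown that the same assumptions give Tsirelson's bound, $2\sqrt2$, exactly. The full strength of the principle is then determined: if independent experiments can be combined, and just one of them violates the CHSH inequality by any amount, the principle confines the probabilities in every nonlocality and contextuality scenario to the almost quantum set, all of which it allows. Only observable probabilities are assumed to factorise, and no rule for composing decoherence functionals is needed. Finally, Consistent Exclusivity is shown to be strictly weaker than lack of third-order interference.
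\end{abstract}
\maketitle

How much of quantum mechanics (QM) can be recovered from one simple principle? The answer matters to quantum information, where one would like to explain the limits on nonlocality and contextuality \cite{Tsirelson,PR}, and to quantum gravity, where one must decide which parts of the usual formalism to keep. Sorkin's candidate is that alternatives interfere in pairs, but never irreducibly in triples \cite{Sorkin}. For a single CHSH experiment this allows even the Popescu--Rohrlich box \cite{Craig,Barnett}. It has therefore usually been supplemented by ``strong positivity'', which amounts to postulating an inner product space. That postulate yields Tsirelson's bound \cite{Craig}, and indeed the ``almost quantum'' set of correlations \cite{DHW,AQ}.

Henson \cite{Henson} showed that the bare principle already implies Consistent Exclusivity (CE) \cite{LO,Cabello13}. For two independent copies this bounds the CHSH expression by $2.883$ \cite{Sainz}. He asked whether CE implies the principle in turn, and whether strong positivity can be derived by adding simple assumptions. Sharper bounds have so far needed substantial additions. Cabello obtains $2\sqrt2$ from CE and two copies by assuming a joint distribution for two further observables \cite{Cabello14}. General quantum bounds follow from CE given a rich supply of auxiliary experiments \cite{Yan,Amaral,Cabello19}, most recently provided by a principle of plenitude \cite{Cabello26}. Closest to the present work, Bo\"es and Navascu\'es \cite{BN} postulate that the decoherence functionals of independent systems multiply. They show that only strongly positive functionals can then be composed with all quantum ones. Under the same product rule, Dowker and Wilkes \cite{DW} do without the quantum functionals: the strongly positive ones form the only closed set that contains everything composable with all of its members. The product rule, however, prescribes unobservable interference terms, and does not follow from statistical independence.

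Here both of Henson's questions are answered in his framework. Two copies are shown to give $2\sqrt2$ with no added assumption. Independent copies of any one CHSH-violating experiment then force every other experiment to admit a strongly positive measure, with no product rule.\footnote{Using an auxiliary system to turn a linear combination of events into a single event is the idea of \cite{BN}, and tensor powers serve a similar purpose in \cite{DW}. There the functional of the composite is known once those of the parts are. Here it is unknown, need not factorise, and may change with the number of copies. Overcoming this is the task of lemmas \ref{l:gadget} and \ref{l:amplify}.} Lastly, CE is shown not to imply the principle.

Following \cite{Henson}, a \textit{partition scenario} $\cS$ consists of a sample space $\Xi$, taken to be finite, and a collection of partitions of $\Xi$ called measurements. Subsets of $\Xi$ are \textit{events}. The cells of a measurement are its \textit{fine-grained outcomes}, and their unions are its \textit{outcomes}. Distinct cells of one measurement are \textit{exclusive}. A \textit{probability function} $P$ assigns a number to each outcome, so as to give a probability measure on every measurement. It obeys CE if the probabilities of pairwise exclusive fine-grained outcomes never sum to more than $1$. It lacks third-order interference if it admits a \textit{joint quantum measure}: a function $\mu\ge0$ on all events that equals $P$ on outcomes and satisfies
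\begin{multline}
\mu(A\cup B\cup C)=\mu(A\cup B)+\mu(B\cup C)+\mu(C\cup A)\\
-\mu(A)-\mu(B)-\mu(C)
\label{e:sorkin}
\end{multline}
for all disjoint events $A,B,C$.

The \textit{composite} of several scenarios has the product sample space. Its factors are measured one after another, and later choices, including the order, may depend on earlier results. Its fine-grained outcomes are thus the products $A_1\times\dots\times A_n$, two of which are exclusive exactly when they are exclusive in some factor. These ``branching'' measurements are also assumed in the derivation of $2.883$ \cite{Henson,Sainz}. Independent experiments are described by $P_1\otimes\dots\otimes P_n$, which assigns such an outcome the probability $\prod_iP_i(A_i)$.

In a \textit{marginal scenario} \cite{AB}, $\Xi=\prod_x\ZZ_{d_x}$ and each measurement reads a set of coordinates; branching measurements with the same fine-grained outcomes may be added. Composites of marginal scenarios are marginal. A \textit{Bell scenario} is a composite of parties, each of whom can read any one of their own coordinates. In the CHSH scenario we write the coordinates as $a_0,a_1,b_0,b_1=\pm1$.

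It is convenient to identify each event with its indicator function, so that $\Xi=1$. Let $V$ be the real linear span of the outcomes of the scenario in question. Functions on a factor are regarded as functions on the composite, whose space $V$ is spanned by products of elements of the spaces of the factors. A \textit{sign function} is a function with values $\pm1$. For a bilinear form $D$ we abbreviate $D(v,v)$ to $D[v]$. The first lemma is essentially due to Sorkin \cite{Sorkin}.

\begin{lemma}
\label{l:form}
The joint quantum measures for $P$ are the functions $\mu(E)=D[E]$, where $D$ is a symmetric bilinear form on $\mathbb{R}^\Xi$ with $D[E]\ge0$ for all events $E$, and with
\begin{equation}
D[A]=P(A),\qquad D(A,B)=0
\label{e:form}
\end{equation}
for all fine-grained outcomes $A$ and exclusive pairs $A,B$.
\end{lemma}
\begin{proof}
Given $\mu$, eqn.~(\ref{e:sorkin}) forces $\mu(\emptyset)=0$. Choose $D$ to match $\mu$ on events with one or two points. Every quadratic form obeys (\ref{e:sorkin}), so by induction on the size of the event they match everywhere. Additivity of $P$ then gives (\ref{e:form}). The converse follows by bilinearity.
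\end{proof}

We will call $D$ itself a joint quantum measure. Since only fine-grained outcomes and exclusivity enter (\ref{e:form}), the factors of a composite may be grouped at will. The measure is \textit{strongly positive} if $D[v]\ge0$ for all real functions $v$, and $P$ is called \textit{almost quantum} if it admits such a measure. For Bell scenarios this is the usual almost quantum set \cite{DHW,AQ,AFLS}, which contains the quantum set. The tensor product of strongly positive measures is again one, so products of almost quantum probability functions are almost quantum.

Three consequences of lemma \ref{l:form} will be used repeatedly. First, $D(A,B)=P(A\cap B)$ for outcomes of one measurement. In particular $\av{v}:=D(1,v)$ is the linear extension of $P$ to $V$. Second, if $h$ is a sign function then $(1\pm h)/2$ are events, and their non-negativity gives
\begin{equation}
D[h]\ge 2|D(1,h)|-1\ge-1.
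\label{e:sign}
\end{equation}
Third, let $g$ be a function on one factor of a composite, constant on the cells of a measurement $M$ and with $|g|=1$. Let $w$ lie in the space $V$ of the other factors. Then $D(Aw,Bw)=0$ for distinct $A,B\in M$, and so
\begin{equation}
D[gw]=\sum_{A\in M}D[Aw]=D[w].
\label{e:unit}
\end{equation}
This also holds for complex $g$ if $D$ is extended to a Hermitian form.

For sign functions that are not measurable, (\ref{e:unit}) can fail, but it may still hold on average. Call a list of sign functions $f_1,\dots,f_N\in V$, with $N\ge2$, \textit{balanced} if
\begin{equation}
\sum_{s=1}^N D[f_sw]=N\,D[w]
\label{e:balanced}
\end{equation}
for every joint quantum measure on every composite containing the scenario, and every $w$ as above. In the CHSH scenario put $b_\pm=(b_0\pm b_1)/2$ and
\begin{equation}
f=a_0b_++a_1b_-,\qquad f'=a_0b_+-a_1b_-.
\label{e:chsh}
\end{equation}
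These are sign functions, and the CHSH value is $S=2\av{f}$.

\begin{lemma}
\label{l:balanced}
The pair (\ref{e:chsh}) is balanced. In any marginal scenario, every sign function in $V$ belongs to a balanced list.
\end{lemma}
\begin{proof}
The first claim mirrors a familiar operator identity. The parallelogram law and (\ref{e:unit}) give
\begin{align*}
D[fw]+D[f'w]&=2D[a_0b_+w]+2D[a_1b_-w]\\
&=2D[b_+w]+2D[b_-w]\\
&=D[b_0w]+D[b_1w]=2D[w].
\end{align*}
For the second, note that $V$ is spanned, over $\mathbb{C}$, by those characters $\chi$ of the group $\Xi$ that depend only on the coordinates read by a single measurement. Expand the sign function as $\sum_\chi c_\chi\chi$, so that $\sum_\chi|c_\chi|^2=1$. Its translates $f_t=\sum_\chi c_\chi\chi(t)\chi$, for $t\in\Xi$, are sign functions in $V$. By orthogonality of characters, the average of $D[f_tw]$ over $t$ is $\sum_\chi|c_\chi|^2D[\chi w]$, which equals $D[w]$ by (\ref{e:unit}).
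\end{proof}

Tsirelson's bound now follows by substituting CHSH expressions into a CHSH expression. As in \cite{Cabello14}, four constraints on two copies are added together, but here the four events need not be measurable.

\begin{theorem}
\label{t:tsirelson}
Let $P_1$ and $P_2$ be probability functions on the CHSH scenario, with CHSH values $S_1$ and $S_2$. If $P_1\otimes P_2$ admits a joint quantum measure then $|S_1S_2|\le8$. In particular, if $P\otimes P$ admits one then $|S|\le2\sqrt2$.
\end{theorem}
\begin{proof}
Write $x,x'$ for the pair (\ref{e:chsh}) on the first copy and $y,y'$ for that on the second. For each of the four choices of signs with $\sigma_1\sigma_2\sigma_3=-1$, let
\begin{equation}
h_\sigma=\tfrac12\left(xy+\sigma_1xy'+\sigma_2x'y+\sigma_3x'y'\right).
\end{equation}
The four terms in the bracket take values $\pm1$ and have product $-1$, so $h_\sigma$ is a sign function. Each $\sigma_i$ sums to zero over the four choices, as does each $\sigma_i\sigma_j$ with $i\ne j$. Therefore $\sum_\sigma\av{h_\sigma}=2\av{xy}=S_1S_2/2$, and
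\begin{equation*}
\sum_\sigma D[h_\sigma]=D[xy]+D[xy']+D[x'y]+D[x'y']=4,
\end{equation*}
where lemma \ref{l:balanced} has been applied to each copy in turn. Summing (\ref{e:sign}) over $\sigma$ gives $4\ge|S_1S_2|-4$.
\end{proof}

QM attains this bound, and the number of copies cannot be reduced to one \cite{Craig,Barnett}.

To reach all scenarios, non-negativity on events must be extended to linear combinations of outcomes. Consider a joint quantum measure $D$ on the composite of an arbitrary scenario $\cS$ with some auxiliary scenarios. Let $K$ be the set of sign functions on $\cS$ that are constant on the cells of some measurement. Since $K=-K$ and $K$ spans the space $V$ of $\cS$, its convex hull $\widehat K$ is a neighbourhood of zero in that space. An \textit{auxiliary sign function} is a sign function $F$ in the space $V$ of the auxiliary factors. For functions $v,v'$ on $\cS$, define
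\begin{equation}
\Delta_F(v,v')=D(Fv,Fv')-D(v,v').
\end{equation}

\begin{lemma}
\label{l:gadget}
For any auxiliary sign function $F$ and any $v,v'\in\widehat K$,
\begin{equation}
|\Delta_F(v,v')|\le3+D[F].
\label{e:bounded}
\end{equation}
Further, let $F_1,\dots,F_k$ be auxiliary sign functions on disjoint sets of factors, and put $F_I=\prod_{i\in I}F_i$ for $I\subseteq[k]=\{1,\dots,k\}$. If $v$ is the average of $2^k$ elements of $K$, repetitions allowed, then
\begin{equation}
\Delta_{F_{[k]}}[v]\ge-\sum_{I\subsetneq[k]}\bigl(3+D[F_I]\bigr).
\label{e:nearpos}
\end{equation}
\end{lemma}
\begin{proof}
For $g,g'\in K$, both of the functions $\pm F(g+g')/2+(g-g')/2$ are sign functions. Averaging (\ref{e:sign}) over the two and using (\ref{e:unit}),
\begin{align*}
-1&\le\tfrac14D[F(g+g')]+\tfrac14D[g-g']\\
&=\tfrac12\bigl(D[F]+1+\Delta_F(g,g')\bigr).
\end{align*}
Together with the same inequality for $-g'$, this gives (\ref{e:bounded}) on $K$. Bilinearity extends it to $\widehat K$.

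Now write $v=2^{-k}\sum_tg_t$, with $g_t\in K$ indexed by $t\in\{\pm1\}^k$, and put $t_I=\prod_{i\in I}t_i$. Fourier expansion in $t$ gives
\begin{equation*}
t_{[k]}\,g_t=\sum_It_Iv_I,\qquad v_I=2^{-k}\sum_tt_{[k]\setminus I}\,g_t\in\widehat K,
\end{equation*}
with $v_{[k]}=v$. Substituting $t_i=\sigma_iF_i$ shows that $\sum_I\sigma_IF_Iv_I$ is a sign function for every $\sigma\in\{\pm1\}^k$. Averaging (\ref{e:sign}) over $\sigma$ removes the cross terms and leaves $\sum_ID[F_Iv_I]\ge-1$. The same orthogonality gives $\sum_ID[v_I]=2^{-k}\sum_tD[g_t]=1$. Subtracting,
\begin{equation*}
\sum_{I\ne\emptyset}\Delta_{F_I}[v_I]\ge-2.
\end{equation*}
Bound the terms with $I\ne[k]$ by (\ref{e:bounded}). Since $2\le3+D[F_\emptyset]$, eqn.~(\ref{e:nearpos}) follows.
\end{proof}

Thus $\Delta_{F_{[k]}}$ is close to positive, relative to $D[F_{[k]}]$, whenever that number is much larger than all the other $D[F_I]$. A Bell violation can bring this about. On a marginal scenario every probability function has a linear extension $\av{\cdot}$ to $V$ \cite{AB}, fixed by the expectations of the characters used in lemma \ref{l:balanced}. Call an event $E$ \textit{negative} if $E\in V$ and $\av{E}<0$. Any CHSH violation $S>2$ supplies one, since $\av{(1-f)/2}=(2-S)/4$.

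\begin{lemma}
\label{l:amplify}
Let $R$ be a probability function with a negative event on a marginal scenario, and let $P$ be a probability function on $\cS$. Suppose that, for each $n$, $P\otimes R^{\otimes n}$ has a joint quantum measure $D_n$ that is invariant under permutations of the copies of $R$. For each $\epsilon\in(0,1)$ there are a number $\lambda\in(0,\epsilon]$ and a random auxiliary sign function $F$ on a fixed number of copies, both independent of $n$, with the following property. If $F_1,\dots,F_m$ are independent samples of $F$ placed on disjoint sets of copies, and $A$ is an outcome of $\cS$, then as $n\to\infty$
\begin{multline}
(1-\epsilon)^mP(A)-o(1)\le\lambda^m\,\EE\,D_n[AF_1\cdots F_m]\\
\le P(A)+o(1).
\label{e:amplify}
\end{multline}
\end{lemma}
\begin{proof}
We first express the quantities of interest as moments of an ordinary probability distribution. Let $E$ be the negative event, and put $f_1=1-2E$ and $u=\av{f_1}>1$. Extend $f_1$ to a balanced list $f_1,\dots,f_N$, and define events $E_{s\tau}=(1+\tau f_s)/2$ for $\tau=\pm1$. On any one copy, with $w$ in the space $V$ of the other factors,
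\begin{align}
\textstyle\sum_\tau D_n[E_{s\tau}w]&=\tfrac12\bigl(D_n[w]+D_n[f_sw]\bigr),\label{e:even}\\
\textstyle\sum_\tau\tau D_n[E_{s\tau}w]&=D_n(w,f_sw).\label{e:odd}
\end{align}
Fix a measurement $M$ of which $A$ is an outcome. For $B\in M$, with superscripts labelling copies, set
\begin{equation*}
\nu(B,s_1,\tau_1,\dots,s_n,\tau_n)=N^{-n}D_n\Bigl[B\prod_iE^{(i)}_{s_i\tau_i}\Bigr].
\end{equation*}
This is non-negative, because the argument is an event. By (\ref{e:even}) and (\ref{e:balanced}), summing over $(s_i,\tau_i)$ deletes the $i$th factor along with one power of $N^{-1}$. So $\nu$ is a probability distribution whose marginal on $M$ is $P$.

Let $z_i(r)=2N\delta_{s_ir}-1$. By the same two equations, summing over $(s_i,\tau_i)$ with weight $z_i(r)$ replaces the $i$th factor by $f_r^{(i)}$ instead of deleting it. Writing $1_A$ for the indicator of $B\subseteq A$, we obtain, for any set $I$ of copies and any labels $r_i$,
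\begin{equation}
D_n\Bigl[A\prod_{i\in I}f^{(i)}_{r_i}\Bigr]=\EE_\nu\Bigl[1_A\prod_{i\in I}z_i(r_i)\Bigr].
\label{e:moments}
\end{equation}

Next we locate the mean $\bar z=n^{-1}\sum_iz_i(1)$, which lies in $[-1,2N-1]$. Put $y_i=N\tau_i\delta_{s_i1}$. Equation (\ref{e:odd}) gives $\EE_\nu y_i=u$, and applying it twice gives, for $i\ne j$,
\begin{equation*}
\EE_\nu y_iy_j=\tfrac12D_n(1,f_1^{(i)}f_1^{(j)})+\tfrac12D_n(f_1^{(i)},f_1^{(j)})=u^2.
\end{equation*}
The last step holds because outcomes $C,C'$ of different copies belong to a common measurement, so that $D_n(1,CC')=D_n(C,C')=R(C)R(C')$. The $y_i$ are thus uncorrelated, and their mean has variance at most $N^2/n$. Since $z_i(1)\ge2y_i-1$, Chebyshev's inequality yields
\begin{equation}
\nu(\bar z<u)\le\frac{4N^2}{n(u-1)^2}.
\label{e:cheb}
\end{equation}

To construct $F$, let $\zeta=z/2N$ and consider the polynomial
\begin{equation*}
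\Phi(z)=1-(1-\zeta^p)^q,\qquad q=\bigl\lceil(2N/\sqrt u)^p\bigr\rceil.
\end{equation*}
It obeys $0<\Phi(1)\le u^{-p/2}+(2N)^{-p}$, and $0\le1-\Phi(z)\le\exp(-u^{p/2})$ for $u\le z\le2N$. Fix the integer $p$ so large that both upper bounds are at most $\epsilon$, and set $\lambda=\Phi(1)$. With $z'=(N-z)/(N-1)$ we have $1-\zeta=\frac12+\frac{N-1}{2N}z'$, and also
\begin{equation*}
\Phi=\zeta^p\sum_{i=0}^{q-1}\bigl[(1-\zeta)(1+\zeta+\dots+\zeta^{p-1})\bigr]^i.
\end{equation*}
Hence $\Phi$ is a finite sum $\sum_{j,l}c_{jl}z^jz'^{\,l}$ with all $c_{jl}\ge0$. Evaluating at $z=1$ shows that $\sum c_{jl}=\lambda$. To sample $F$, choose $(j,l)$ with probability $c_{jl}/\lambda$. Then multiply together $f_1$ on $j$ copies and independent, uniformly chosen members of $f_2,\dots,f_N$ on $l$ further copies.

The average of $z_i(r)$ over $r\ne1$ is $z_i'=(N-z_i(1))/(N-1)$. By (\ref{e:moments}), the middle term of (\ref{e:amplify}) is therefore the $\nu$-expectation of $1_A$ times the expansion of $\Phi^m$, with each factor $z$ or $z'$ in a monomial evaluated on a different copy. By permutation invariance these copies may be drawn at random without replacement. Drawing them with replacement instead changes the result by $O(1/n)$, as in the finite de Finetti theorem \cite{DF}, because the variables are bounded and the degree is fixed. Thus
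\begin{equation*}
\lambda^m\,\EE\,D_n[AF_1\cdots F_m]=\EE_\nu\bigl[1_A\Phi(\bar z)^m\bigr]+O(1/n).
\end{equation*}
Here $\Phi(\bar z)$ is bounded independently of $n$, and by (\ref{e:cheb}) it lies in $[1-\epsilon,1]$ with probability tending to $1$. This proves (\ref{e:amplify}).
\end{proof}

In other words, each sample of $F$ multiplies the measure by about $1/\lambda$ on average, while nearly preserving the relative weights of the outcomes of $\cS$. This is what lemma \ref{l:gadget} calls for.

\begin{theorem}
\label{t:main}
Let $R$ be a probability function with a negative event on a marginal scenario, for example any one that violates the CHSH inequality. Let $P$ be a probability function on any partition scenario. If $P\otimes R^{\otimes n}$ admits a joint quantum measure for every $n$, then $P$ is almost quantum. If $R$ is almost quantum, the converse also holds.
\end{theorem}
\begin{proof}
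The converse is the closure under products noted above. For the main claim, average each joint quantum measure over permutations of the copies, which preserves the conditions of lemma \ref{l:form}. Fix $k\ge1$ and $\epsilon$, take $\lambda$ and $F_1,\dots,F_k$ from lemma \ref{l:amplify}, and for large $n$ use $D_n$ to define
\begin{equation}
\Gamma=\lambda^k\,\EE\,\Delta_{F_{[k]}}.
\end{equation}
This is a symmetric bilinear form on the space $V$ of $\cS$. It vanishes on exclusive pairs, because $D_n(Aw,Bw)=0$ for such pairs and any $w$ in the auxiliary space $V$. By (\ref{e:amplify}), every outcome $A$ satisfies
\begin{equation*}
(1-\epsilon)^kP(A)-\epsilon-o(1)\le\Gamma[A]\le P(A)+o(1).
\end{equation*}
Taking $A=\Xi$ in (\ref{e:amplify}) gives $\lambda^{|I|}\,\EE\,D_n[F_I]\le1+o(1)$. So (\ref{e:bounded}) implies $|\Gamma(v,v')|\le4+o(1)$ on $\widehat K$, and (\ref{e:nearpos}) implies
\begin{align*}
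\Gamma[v]&\ge-\sum_{I\subsetneq[k]}\bigl(3\lambda^k+\lambda^{k-|I|}\bigr)-o(1)\\
&\ge-2^{k+2}\epsilon-o(1)
\end{align*}
whenever $v$ is an average of $2^k$ elements of $K$.

The bound on $\widehat K$ confines these forms to a compact set. Pass to a limit point as $n\to\infty$, and then to a limit point of these as $\epsilon\to0$. The resulting form $\Gamma_k$ obeys (\ref{e:form}) exactly and is bounded by $4$ on $\widehat K$. It is non-negative on averages of $2^k$ elements of $K$, and these include the averages of $2^j$ elements for all $j\le k$. Such averages, for all $j$ together, are dense in $\widehat K$. A limit point $\Gamma_\infty$ of the $\Gamma_k$ is therefore non-negative on $\widehat K$, and by scaling on all of $V$. If $\pi$ is the orthogonal projection of $\mathbb{R}^\Xi$ onto $V$, then $\Gamma_\infty(\pi v,\pi v')$ is a strongly positive joint quantum measure for $P$.
\end{proof}

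Little independence was used in this proof. It is enough that the marginal on $\cS$ is $P$, and that the marginal on each \textit{pair} of auxiliary copies is $R\otimes R$.

To state the consequences, call a collection of probability functions \textit{admissible} if it is closed under $\otimes$ and all of its members admit joint quantum measures.

\begin{corollary}
\label{c:main}
Lack of third-order interference has the following consequences.
\begin{itemize}
\item[(i)] The almost quantum probability functions form an admissible collection, which contains every admissible collection that includes a CHSH violation.
\item[(ii)] Every member of such a collection obeys $\sum_Aw_AP(A)\le\vartheta(G,w)$ for all non-negative weights on the fine-grained outcomes. Here $\vartheta$ is the weighted Lov\'asz number of their exclusivity graph $G$, which is the quantum bound for that graph \cite{CSW}.
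\item[(iii)] On a marginal scenario, all powers $P^{\otimes n}$ admit joint quantum measures if and only if $P$ is almost quantum or no power of $P$ has a negative event.
\item[(iv)] In the CHSH scenario, and in every bipartite Bell scenario in which one party has just two two-outcome measurements, all powers of $P$ admit joint quantum measures if and only if $P$ is almost quantum.
\end{itemize}
\end{corollary}
\begin{proof}
Part \textit{(i)} is theorem \ref{t:main} together with closure under products.

For \textit{(ii)}, recall that $\vartheta(G,w)$ is the maximum of $\sum_Aw_AX_{AA}$ over positive semidefinite matrices $X$, indexed by the vertices and one extra label $0$, with $X_{00}=1$, $X_{0A}=X_{AA}$, and $X_{AB}=0$ on edges. A strongly positive measure, evaluated on $1$ and the fine-grained outcomes, is such a matrix.

For \textit{(iii)}, suppose that all powers admit joint quantum measures and that $P^{\otimes k}$ has a negative event. Then theorem \ref{t:main} applies with $R=P^{\otimes k}$. Conversely, the almost quantum case is covered by \textit{(i)}. If instead $P^{\otimes n}$ has no negative event, put $\mu(E)=\av{\pi E}+\kappa\|E-\pi E\|^2$, with $\pi$ the orthogonal projection onto its space $V$. This obeys (\ref{e:sorkin}), agrees with $P^{\otimes n}$ on outcomes, and is non-negative on events in $V$. For large $\kappa$ it is non-negative on the finitely many other events as well.

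In the scenarios of \textit{(iv)}, $P$ either arises from a probability distribution on $\Xi$, or violates a CHSH inequality for some choice of settings and of $\pm1$-valued coarse-grainings \cite{Fine,Pironio}. In the first case it has a diagonal, strongly positive measure. In the second it has a negative event, and \textit{(iii)} applies.
\end{proof}

The alternative in \textit{(iii)} parallels the distinction between strongly positive and positive-entry functionals in \cite{DW}. Part \textit{(i)} also provides new implications between principles. Given composability and one CHSH violation, lack of third-order interference implies everything that almost quantum correlations obey. This includes macroscopic locality, non-trivial communication complexity and no advantage for nonlocal computation \cite{AQ}. It also includes macroscopic non-contextuality, a different principle already known to single out the same set \cite{HS}.

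It remains to show that theorem \ref{t:tsirelson} could not have been obtained by way of CE. The computer-assisted value $2.883$ indicates this, and the following argument establishes it directly.

\begin{theorem}
\label{t:converse}
There is a probability function on a four-party Bell scenario that obeys CE but admits no joint quantum measure.
\end{theorem}
\begin{proof}
Label the CHSH outcome with settings $x,y\in\{0,1\}$ and results $a,b\in\{0,1\}$ by $(x+2a,\,y+2b)\in\ZZ_4^2$. Two outcomes are exclusive when their labels differ by $2$ in some position. The ``winning'' outcomes, with $a\oplus b=xy$, and the ``losing'' ones can be listed as
\begin{align*}
W_0,\dots,W_7&=00,\,23,\,31,\,10,\,22,\,01,\,13,\,32,\\
L_0,\dots,L_7&=11,\,12,\,02,\,03,\,33,\,30,\,20,\,21.
\end{align*}
With indices mod $8$, the exclusive pairs are $W_i,W_j$ for $i-j\in\{\pm1,4\}$; $L_i,L_j$ for $i-j\in\{\pm3,4\}$; and $W_i,L_j$ for $i-j\in\{\pm1,\pm2\}$. The graphs on the $W_i$ and on the $L_j$ have no triangles. By parity a pentagon in the first has exactly one step of $4$, so it consists of five consecutive indices. Multiplying by $3$, the pentagons in the second are the translates of $\{0,1,3,4,6\}$, which contain no three consecutive indices.

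For two copies, we claim that no pairwise exclusive set contains both five outcomes of type $WW$ and five of type $LL$. Suppose that one does. Within each five, colour every pair by a copy in which it is exclusive. There is no monochromatic triangle, so both colours form pentagons. Hence on each copy the five $W$ components form a pentagon, as do the five $L$ components. If the former are $W_{c-2},\dots,W_{c+2}$, then $L_j$ is exclusive to more than two of them only for $j\in\{c-1,c,c+1\}$. On each copy this applies to at most two of the five $LL$ outcomes. Some $LL$ outcome is therefore exclusive to at most $2+2$ of the five $WW$ outcomes, a contradiction.

Let $P_\eta$ give probability $(1+\eta)/4$ to each $W_i$ and $(1-\eta)/4$ to each $L_j$, so that $S=4\eta$. Take a pairwise exclusive set for two copies, in which $n_i$ members have $i$ losing components. Its total probability $T(\eta)$ under $P_\eta\otimes P_\eta$ obeys
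\begin{equation*}
16\,T(\eta)=n_0(1+\eta)^2+n_1(1-\eta^2)+n_2(1-\eta)^2.
\end{equation*}
At $\eta_0=1/\sqrt2$ the probabilities are quantum, so $T(\eta_0)\le1$ \cite{LO}. If the inequality is strict, it persists slightly above $\eta_0$. If it is an equality, the irrationality of $\sqrt2$ forces $n_0=n_2$ and $6n_0+n_1=32$. Then $T(\eta)=1+(n_0-4)(2\eta^2-1)/4$, and the claim gives $n_0\le4$, so again $T(\eta)\le1$ above $\eta_0$. There are finitely many pairwise exclusive sets, so $P_\eta\otimes P_\eta$ obeys CE for some $\eta>\eta_0$. By theorem \ref{t:tsirelson} it admits no joint quantum measure.
\end{proof}

In a world with a CHSH violation, then, lack of third-order interference and composability lead exactly to the almost quantum set. Since that set is strictly larger than the quantum one \cite{AQ}, closing the remaining gap needs a further principle. These conclusions concern the measure-theoretic form of Sorkin's principle. No claim is made about the versions formulated for generalised probabilistic theories \cite{BMU}.

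Two questions are left open. The first is whether the auxiliary violation can be dropped in every Bell scenario, as it can in corollary \ref{c:main}\textit{(iv)}. By part \textit{(iii)}, this is equivalent to asking whether every probability function outside the almost quantum set has a power with a negative event. The second concerns the number of copies. Theorem \ref{t:main} uses unboundedly many, whereas two suffice for Tsirelson's bound. It would be useful to know which other parts of the almost quantum boundary are reached with a fixed number.

\end{document}
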